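# Identifiable lengths and inverse bounds for the three- and four-parameter item response models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three- and four-parameter item response models are standard tools of educational testing. They are fitted by marginal likelihood, with a specified distribution for the latent ability, yet it has remained open whether the distribution of the responses determines the item parameters. This paper answers the question for the logistic and normal ogive links and every non-atomic ability distribution. With $q\in\{3,4\}$ parameters per item, almost every test of at most $q$ items is non-identifiable, almost every test of $q+1$ items has nonsingular Fisher information, and almost every test of at least $q+2$ items is globally identifiable. For long tests there is no exceptional set. If the true item parameters lie in a compact set, an inverse bound holds against all alternatives, with a constant independent of the test length. For the normal ogive link with normal ability, every test longer than an absolute constant is identifiable. The proofs start from tests made of identical items, whose responses are exchangeable.

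## 1 Introduction

Item response models explain the answers of an examinee to $N$ test items by one latent ability $Z$. Given $Z=z$, the responses $Y_1,\dots,Y_N\in\{0,1\}$ are independent, and item $j$ is answered correctly with probability
$$
f(z|\theta_j)=c_j+(d_j-c_j)\Psi(a_jz+b_j).
$$
The link $\Psi$ is either the logistic function or the standard normal distribution function $\Phi$, called the normal ogive. Birnbaum's three-parameter model [5] sets $d_j=1$ and uses $c_j$ to account for guessing. The four-parameter model [2] also lets able examinees slip. We write $q\in\{3,4\}$ for the number of parameters per item and
$$
\Theta=\{\theta:\ a>0,\ b\in\mathbb R,\ 0\le c<d\le1\}\subset\mathbb R^q,
$$
where $d=1$ if $q=3$. A *test* is a vector $\boldsymbol\theta=(\theta_1,\dots,\theta_N)\in\Theta^N$.

In the marginal formulation [6], $Z$ has a specified distribution $\mu$, usually the standard normal. The response pattern then follows a mixture of product distributions,
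$$
P_{\boldsymbol\theta}(y)=\int\prod_{j=1}^N f(z|\theta_j)^{y_j}\,(1-f(z|\theta_j))^{1-y_j}\,\mu(dz),\qquad y\in\{0,1\}^N.\tag{1}
$$
Throughout, $\mu$ is known and has no atoms. The question of this paper is whether $P_{\boldsymbol\theta}$ determines $\boldsymbol\theta$, and how many items this takes. Every consistency claim for the marginal maximum likelihood estimator depends on the answer.

Several parts of the question have been studied; see [21] for a survey. Maris and Bechger [17] showed that the three-parameter logistic model with equal slopes is not identifiable when the ability distribution is free. San Martín, Rolin and Castro [23] proved identifiability of the marginal model with equal slopes, provided one guessing parameter is fixed at zero. The papers [22, 28] concern the fixed-effects model, in which the response probabilities of each examinee are treated as given. Kern and Culpepper [15] identified a restricted four-parameter model whose items are tied in pairs. For the normal ogive without guessing, identifiability reduces to linear factor analysis [10]. Douglas [8] and He [12] showed that tests with the same distribution have nearly the same response curves as $N\to\infty$, which does not give equality at any finite $N$. The theory of latent class models [1, 11, 25] needs finitely many ability levels. To our knowledge, no identifiability theorem was available at any finite length for model (1) with free slopes and free guessing parameters.

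Our first results locate the length at which identifiability sets in (Theorems 4.4 and 5.1). For Lebesgue-almost every test, the situation is as follows.

| | Not identifiable | Nonsingular Fisher information | Globally identifiable |
|---|---|---|---|
| Three parameters | $N\le3$ | $N\ge4$ | $N\ge5$ |
| Four parameters | $N\le4$ | $N\ge5$ | $N\ge6$ |

For long tests we remove the exceptional set. For each compact $K\subset\Theta$, Theorem 6.1 gives $N_0$ and $C$ such that
$$
\max_{j\le N}\min\{1,\|\theta_j-\theta_j'\|\}\le C\,V(P_{\boldsymbol\theta},P_{\boldsymbol\theta'})\tag{2}
$$
for all $N\ge N_0$, all $\boldsymbol\theta\in K^N$ and all $\boldsymbol\theta'\in\Theta^N$. Here $V$ is the variational distance. For the normal ogive with normal ability, Theorem 6.2 shows that one length guarantees identifiability on all of $\Theta$. A few remarks are in order.

- The competing test $\boldsymbol\theta'$ is never confined to a neighborhood or to a compact set. No item parameter has to be fixed.
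- Equal slopes cause no difficulty once $\mu$ is specified. Four logistic items with a common slope make any three-parameter test identifiable (Proposition 5.3), which removes the restriction on guessing in [23] for tests of at least four items.
- Inequality (2) gives the minimax rate $\sqrt{\log N/m}$ for estimating all items simultaneously from $m$ examinees.
- Two finer questions remain open: generic global identifiability at exactly $q+1$ items, and whether one length works on all of $\Theta$ for the logistic link.

Section 2 describes the background and the method, and Section 3 collects properties of the response curves. Section 4 treats first-order identifiability, Section 5 generic global identifiability, and Section 6 long tests. Section 7 gives the consequences for estimation, and Section 8 discusses what is left. The longer proofs are in the Appendix.

**Notation.** We write $[N]=\{1,\dots,N\}$, $f_\theta=f(\cdot|\theta)$ and $\psi=\Psi'$. For a function $h$ of the ability, $\mathbb Eh=\int h\,d\mu$. The norm $\|\cdot\|$ is Euclidean and $\nabla$ is the gradient in $\theta$. Positive constants $C$ may change from line to line.

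## 2 Background and overview

### 2.1 Identifiable lengths and inverse inequalities

Our starting point is the work of Wei and Nguyen [27] on mixtures of product distributions for exchangeable sequences; see also [18]. Their key idea is that lengthening the product repairs the degeneracies of a mixture. Beyond a finite *identifiable length*, the model becomes first-order identifiable. Normalizing by the parameter distance and passing to a limit then gives an *inverse bound*, which controls the parameters by the variational distance. They also show that first-order identifiability of a larger model implies classical identifiability [27, Proposition 5.1].

Their theorems concern finitely many mixture components and identically distributed coordinates. In (1) the mixing measure is continuous, and each coordinate brings new unknown parameters. We follow their plan, but the individual steps need other arguments.

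It helps to see why guessing is the obstacle. Suppose $c_j=0$ and $d_j=1$, and let two tests with curves $f_j$ and $g_j$ have the same distribution. Then $f_j-g_j$ has mean zero and at most one sign change. Its integral against a bounded, strictly increasing function therefore has the sign of $a_j-a_j'$. The identity
$$
\mathbb E[(f_i-g_i)f_j]+\mathbb E[g_i(f_j-g_j)]=0
$$
forces opposite signs for each pair of items. Among three items, all signs must be zero. With guessing, two curves can cross twice, and this elementary argument breaks down.

### 2.2 General approach and techniques

When all items are identical, the responses are exchangeable, and their de Finetti measure is the law of $f_\theta(Z)$. We show that such a test is first-order identifiable at length $q+1$. The proof tests a function with few sign changes against a product of affine factors, a device used for finite mixtures in [11, 25]. We also use the cut criterion of Karlin and Novikoff [14]. This replaces the central limit argument of [27].

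The exchangeable case is then transferred to general tests in three ways.

First, analyticity spreads first-order identifiability to almost every test. One more item forces any generic ambiguity to act on each item separately. Such an ambiguity must preserve the relation
$$
\partial_af_{\theta_1}\,\partial_bf_{\theta_2}=\partial_bf_{\theta_1}\,\partial_af_{\theta_2},\tag{3}
$$
a form of John's equation [13], and this forces it to be the identity. Passing from local to global uniqueness at the cost of one extra step has an analogue for secant varieties [7].

Second, a long test with items in a compact set contains a nearly exchangeable subtest. The subsequence argument of [27] then yields (2).

Third, a long test over a non-compact set need not contain such a subtest. A dimension argument in an o-minimal structure shows that a large ambiguity would nevertheless produce an exchangeable one.

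## 3 Preliminaries

For $S\subset[N]$, define
$$
M_S(\boldsymbol\theta)=\mathbb E\prod_{j\in S}f_{\theta_j}=P_{\boldsymbol\theta}(Y_j=1\text{ for all }j\in S).
$$
The vector $M=(M_S)_{S}$ and the distribution $P_{\boldsymbol\theta}$ are linear functions of each other. The formula for $M$ makes sense on the larger open convex set $\tilde\Theta=\{a>0,\ c<d\}\subset\mathbb R^q$, in which $c$ and $d$ need not lie in $[0,1]$.

**Definition 3.1.** A test $\boldsymbol\theta$ is *identifiable* if $P_{\boldsymbol\theta'}\ne P_{\boldsymbol\theta}$ for every other $\boldsymbol\theta'\in\Theta^N$. A point of $\tilde\Theta^N$ is *first-order identifiable* if the differential $dM$ is injective there.

All response patterns have positive probability. So for a test, first-order identifiability means that the Fisher information is nonsingular.

**Lemma 3.2 (Counting zeros).** Let $\theta\neq\theta'$ be in $\tilde\Theta$ and let $v\in\mathbb R^q\setminus\{0\}$. Each of the functions $f_\theta-f_{\theta'}$ and $v^\top\nabla f_\theta$ has at most $q-1$ real zeros.

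**Lemma 3.3 (Regularity).** Let $w\in L^1(\mu)$.

a) Every derivative of $f_\theta(z)$ in $\theta$ is bounded in $z$, locally uniformly on $\tilde\Theta$. The map $\boldsymbol\theta\mapsto\mathbb E[w\prod_{j\in S}f_{\theta_j}]$ is real analytic on $\tilde\Theta^N$ and may be differentiated under the expectation.

b) If $\mathbb E[w(Z)\Psi(aZ+b)]=0$ on a nonempty open subset of $\{(a,b):a>0\}$, then $w=0$ $\mu$-a.e.

c) If $\theta^\ell,\theta^0\in\Theta$ and $f_{\theta^\ell}\to f_{\theta^0}$ in $L^1(\mu)$, then $\theta^\ell\to\theta^0$.

## 4 First-order identifiability theory

### 4.1 Anchor items

A few items with known parameters determine all the others.

**Lemma 4.1.** Let $h$ be bounded and continuous, with at most $q-1$ zeros. Let $z_1,\dots,z_r$ be the points where it changes sign. For any $\theta_1,\dots,\theta_{q-1}\in\Theta$,
$$
0<\mathbb E\Big[|h|\prod_{l\le r}|f_{\theta_l}-f_{\theta_l}(z_l)|\Big]\le2^{q-1}\max_{S\subset[q-1]}\Big|\mathbb E\Big[h\prod_{l\in S}f_{\theta_l}\Big]\Big|.
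$$

*Proof.* Each $f_{\theta_l}$ is strictly increasing. Hence $h\prod_{l\le r}(f_{\theta_l}-f_{\theta_l}(z_l))$ has constant sign and finitely many zeros. Since $\mu$ has no atoms, the first inequality follows. For the second, expand the product and use $0\le f_{\theta_l}(z_l)\le1$. ∎

**Corollary 4.2.** Two tests with the same distribution that agree in $q-1$ items are equal. If $(v_1,\dots,v_N)$ is in the kernel of $dM$ at a test and $q-1$ of the $v_j$ vanish, then all of them vanish.

*Proof.* Label the $q-1$ given items first. For any other item $j$, consider the moments $M_{S\cup\{j\}}$ with $S\subset[q-1]$. Apply Lemmas 3.2 and 4.1 to $h=f_{\theta_j}-f_{\theta_j'}$ or to $h=v_j^\top\nabla f_{\theta_j}$. ∎

In particular, a test is identifiable whenever it has an identifiable subtest of at least $q-1$ items.

### 4.2 Exchangeable tests

**Lemma 4.3.**

a) There is an absolute constant $C$ such that, for all $\theta,\theta'\in\Theta$,
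$$
\mathbb E|f_\theta-f_{\theta'}|^q\le C\max_{1\le s\le q}|\mathbb Ef_\theta^s-\mathbb Ef_{\theta'}^s|.
$$

b) Let $N\ge q+1$ and $\theta\in\Theta$. The differential of $(M_S)_{|S|\le q}$ is injective at $(\theta,\dots,\theta)$.

*Proof.* a) Assume $\theta\ne\theta'$. Let $z_1<\dots<z_r$, with $r\le q-1$, be the sign changes of $f_\theta-f_{\theta'}$. Put $t_l=f_\theta(z_l)=f_{\theta'}(z_l)$ and $H(t)=\int_0^t\prod_l(u-t_l)\,du$.

Since both curves increase, $H'$ does not change sign between $f_\theta(z)$ and $f_{\theta'}(z)$. Its sign there flips exactly when $z$ crosses some $z_l$. So $H(f_\theta)-H(f_{\theta'})$ has constant sign.

On an interval $I$, a monic polynomial of degree $r$ has $L^1$ norm at least $|I|^{r+1}/C$. Therefore $|H(f_\theta)-H(f_{\theta'})|\ge|f_\theta-f_{\theta'}|^q/C$. Take expectations, noting that $H$ has degree at most $q$ and bounded coefficients.

b) Let $(v_1,\dots,v_N)$ be in the kernel. Fix $1\le s\le q$ and put $x_j=\mathbb E[(v_j^\top\nabla f_\theta)f_\theta^{s-1}]$. Then $\sum_{j\in S}x_j=0$ for every $S$ of size $s$. Since $s<N$, we may compare sets that differ in one element. This shows that all $x_j$ are equal, and hence zero. Lemmas 3.2 and 4.1, with every anchor equal to $\theta$, give $v_j=0$. ∎

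**Theorem 4.4.** If $N\ge q+1$, the first-order identifiable points form an open subset of $\tilde\Theta^N$ of full measure. If $N\le q$, no test is first-order identifiable, and almost every test lies on a curve of tests with the same distribution.

*Proof.* Let $N\ge q+1$. By Lemma 4.3, some minor of $dM$ of order $qN$ is not identically zero. It is analytic on the connected set $\tilde\Theta^N$, so its zeros form a closed null set.

If $N\le q$, then $qN>2^N-1$, so $dM$ is never injective. Its rank is maximal on an open set of full measure, and the constant rank theorem applies there. ∎

## 5 Generic identifiability

One further item turns the local statement into a global one.

**Theorem 5.1.** There is a Lebesgue-null set $\mathcal N\subset\Theta^{q+2}$ such that every test with a subtest in $\Theta^{q+2}\setminus\mathcal N$ is identifiable. In particular, almost every test of length $N\ge q+2$ is identifiable.

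The proof rests on the following rigidity property, established in Appendix B.

**Lemma 5.2 (Rigidity).** For $j=1,2,3$, let $U_j\subset\tilde\Theta$ be an open box, and let $\phi_j:U_j\to\tilde\Theta$ be analytic with invertible differential. Suppose that
$$
\mathbb E\prod_{j\in S}f_{\phi_j(\theta_j)}=\mathbb E\prod_{j\in S}f_{\theta_j}\qquad\text{for all }S\subset\{1,2,3\}\text{ and all }\theta_j\in U_j.\tag{4}
$$
Then each $\phi_j$ is the identity.

*Proof of Theorem 5.1.* By Corollary 4.2 it suffices to treat $N=q+2$. Let
$$
\mathcal Z=\{(\boldsymbol\theta,\boldsymbol\theta')\in\tilde\Theta^N\times\tilde\Theta^N:\ \boldsymbol\theta\ne\boldsymbol\theta',\ M(\boldsymbol\theta)=M(\boldsymbol\theta')\}.
$$
This is an analytic subset of an open set, hence a countable union of analytic submanifolds [3]. Suppose that its projection to the first factor is not null. By Sard's theorem, the projection is a submersion at some point of one of these submanifolds. So there are an open set $U$ and an analytic map $\phi:U\to\tilde\Theta^N$ with $M\circ\phi=M$ and $\phi(\boldsymbol\theta)\ne\boldsymbol\theta$.

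By Theorem 4.4, we may shrink $U$ so that every subtest of $q+1$ items is first-order identifiable on $U$. Then $dM$ is injective on $U$, so $d\phi$ is invertible and $\phi$ is an open map. Shrinking again, we may assume that $U$ is a box and that the same subtests are first-order identifiable on $\phi(U)$.

Fix an item $i$. The moments of the subtest without $i$ agree at $\boldsymbol\theta$ and $\phi(\boldsymbol\theta)$, and at $\boldsymbol\theta$ they do not depend on $\theta_i$. Differentiate in $\theta_i$ and use first-order identifiability of that subtest at $\phi(\boldsymbol\theta)$. This gives $\partial\phi_j/\partial\theta_i=0$ for all $j\ne i$.

Thus $\phi(\boldsymbol\theta)=(\phi_1(\theta_1),\dots,\phi_N(\theta_N))$, and each $d\phi_j$ is invertible. By Lemma 5.2, $\phi$ is the identity, a contradiction. ∎

Tests with equal slopes form a null set, so Theorem 5.1 says nothing about them. They are the non-identifiable case of [17], and they can be treated directly.

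**Proposition 5.3.** In the three-parameter logistic model, every test in which four items have the same slope is identifiable.

## 6 Inverse bounds for long tests

### 6.1 Items in a compact set

For tests of the same length, define
$$
D(\boldsymbol\theta,\boldsymbol\theta')=\max_j\min\{1,\|\theta_j-\theta_j'\|\},\qquad
\Delta(\boldsymbol\theta,\boldsymbol\theta')=\max_{|S|\le q}|M_S(\boldsymbol\theta)-M_S(\boldsymbol\theta')|.
$$
Each $M_S$ is the probability of an event, so $\Delta\le V(P_{\boldsymbol\theta},P_{\boldsymbol\theta'})$.

**Theorem 6.1.** Let $K\subset\Theta$ be compact. There exist $N_0\ge q+1$ and $C$, depending only on $K$, $\mu$ and $\Psi$, such that
$$
D(\boldsymbol\theta,\boldsymbol\theta')\le C\,\Delta(\boldsymbol\theta,\boldsymbol\theta')\qquad\text{for all }N\ge N_0,\ \boldsymbol\theta\in K^N,\ \boldsymbol\theta'\in\Theta^N.
$$
In particular, (2) holds.

**Remark.** By Corollary 4.2, any test with at least $N_0$ items in $K$ is identifiable, whatever its other items are. The bound also gives first-order identifiability at every $\boldsymbol\theta\in K^N$ that is interior to $\Theta^N$. ◊

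### 6.2 The normal ogive on the whole parameter space

**Theorem 6.2.** Let $\Psi=\Phi$ and let $\mu$ be standard normal. There is an absolute constant $N_*$ such that every test of length $N\ge N_*$ is identifiable and first-order identifiable.

We use the language of o-minimal structures [9]. "Definable" refers to the Pfaffian closure of the real field, about which we need two published facts.

- The structure is o-minimal. If $U$ is definable, open and connected, and a $C^1$ function $F:U\to\mathbb R$ satisfies $\partial_iF(x)=G_i(x,F(x))$ with definable $C^1$ functions $G_i$ on $U\times\mathbb R$, then $F$ is definable [24].
- The structure admits analytic cell decomposition [16].

**Lemma 6.3.** If $\Psi=\Phi$ and $\mu$ is standard normal, then every $M_S$ is definable on $\tilde\Theta^N$.

The next lemma passes from identities among many different items to identities among copies of one item. Let $\Xi$ be a definable set. For $s\le q$, let $R_s$ be definable and analytic on an open set containing $\Xi^s$. Call a list $\xi_1,\dots,\xi_n\in\Xi$, with repetitions allowed, *null* if $R_s(\xi_{j_1},\dots,\xi_{j_s})=0$ for all $s\le q$ and all distinct indices $j_1,\dots,j_s$.

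**Lemma 6.4.** Suppose that for every $\xi\in\Xi$ there is $s\le q$ with $R_s(\xi,\dots,\xi)\ne0$. Then null lists have bounded length.

*Proof of Theorem 6.2.* Take $\Xi=\{(\theta,\theta')\in\Theta^2:\theta\ne\theta'\}$ and
$$
R_s=\mathbb E\prod_{j\le s}f_{\theta_j}-\mathbb E\prod_{j\le s}f_{\theta_j'}.
$$
Lemmas 3.3 a), 4.3 a) and 6.3 verify the hypotheses of Lemma 6.4. If two tests have the same distribution, the items on which they differ form a null list. So their number is at most an absolute constant $n_*$. When $N\ge n_*+q-1$, the tests agree in $q-1$ items, and Corollary 4.2 applies.

For first-order identifiability, take $\Xi=\Theta\times(\mathbb R^q\setminus\{0\})$ and
$$
R_s=\sum_{j\le s}\mathbb E\Big[(v_j^\top\nabla f_{\theta_j})\prod_{i\le s,\ i\ne j}f_{\theta_i}\Big].
$$
On the diagonal, $R_s=s\,\mathbb E[(v^\top\nabla f_\theta)f_\theta^{s-1}]$. This is nonzero for some $s\le q$ by Lemmas 3.2 and 4.1. Hence a kernel vector of $dM$ has boundedly many nonzero blocks $v_j$, and Corollary 4.2 again finishes the proof. ∎

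## 7 Estimation and minimax theorem

We observe $m$ independent response patterns from $P_{\boldsymbol\theta}$.

**Theorem 7.1.** Let $K$ and $N_0$ be as in Theorem 6.1, and let $N\ge N_0$.

a) Suppose that $K$ has nonempty interior. With constants independent of $m$ and $N$,
$$
\inf_{\hat{\boldsymbol\theta}}\sup_{\boldsymbol\theta\in K^N}\mathbb E_{\boldsymbol\theta}D(\hat{\boldsymbol\theta},\boldsymbol\theta)\asymp\min\Big\{1,\sqrt{\frac{\log N}{m}}\Big\}.
$$

b) Fix $N$, and let $\boldsymbol\theta\in K^N$ be interior to $\Theta^N$. As $m\to\infty$, the marginal likelihood attains its maximum over $\Theta^N$ with probability tending to one. Any maximizer satisfies $\sqrt m(\hat{\boldsymbol\theta}-\boldsymbol\theta)\Rightarrow\mathcal N(0,I(\boldsymbol\theta)^{-1})$, where $I$ is the Fisher information.

*Proof.* a) Let $\hat M_S$ be the empirical frequency corresponding to $M_S$. Choose $\hat{\boldsymbol\theta}$ to minimize $\max_{|S|\le q}|M_S(\cdot)-\hat M_S|$ up to an error $1/m$. There are at most $(N+1)^q$ such sets $S$. Hoeffding's inequality gives $\mathbb E_{\boldsymbol\theta}\Delta(\hat{\boldsymbol\theta},\boldsymbol\theta)\le C\sqrt{\log N/m}$, and Theorem 6.1 gives the upper bound.

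For the lower bound, start from a test whose items are interior to $K$. Form $N$ alternatives, the $j$th of which shifts $b_j$ by a small $\epsilon$. They are at mutual distance $\epsilon$ in $D$. For both links, the Kullback–Leibler divergence between Bernoulli laws with means $\Psi(t+\epsilon)$ and $\Psi(t)$ is at most $\epsilon^2/2$. Guessing, slipping and hiding $Z$ can only reduce the divergence. So each alternative is within divergence $m\epsilon^2/2$ of the starting test. Apply Fano's inequality [26], with $\epsilon$ a small multiple of the stated rate.

b) Let $\hat P$ be the empirical distribution of the patterns. Every $\boldsymbol\theta'$ whose likelihood is at least that of $\boldsymbol\theta$ satisfies
$$
\mathrm{KL}(\hat P,P_{\boldsymbol\theta'})\le\mathrm{KL}(\hat P,P_{\boldsymbol\theta})=O_P(1/m).
$$
By Pinsker's inequality and (2), all such $\boldsymbol\theta'$ lie within $O_P(m^{-1/2})$ of $\boldsymbol\theta$. This gives existence and consistency. The cell probabilities are positive and smooth, with injective differential, so the classical theorem for multinomial models [4] gives the limit law. ∎

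## 8 Extensions and discussions

**The shortest tests.** Theorems 4.4 and 5.1 determine the first-order identifiable length exactly, and the generic global length up to one item. The extra item is used only to split $\phi$ into maps of single items. We do not know whether almost every test of $q+1$ items is identifiable.

**The logistic link without compactness.** Lemma 6.4 holds in any o-minimal structure with analytic cell decomposition. Theorem 6.2 would therefore extend to the logistic link if its moments of order at most $q$ were definable in such a structure. We have not proved this. For that link, our results on long tests with arbitrary slopes need $N_0$ items in a compact set. We also give no numerical value for $N_0$ or $N_*$.

**The ability distribution.** All results take $\mu$ as specified, as in standard marginal estimation. By [17], they cannot hold as stated when $\mu$ is unrestricted. Parametric families for $\mu$ and multidimensional abilities are natural next cases.

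## Appendix A. Proofs for Section 3

We use three classical rules [20, Part V]. Zeros are real and are counted with multiplicity.

- **(Z1)** A nonzero sum $\sum_i\gamma_ie^{\lambda_iz}$, with increasing $\lambda_i$, has no more zeros than its coefficient sequence has sign changes.
- **(Z2)** A nonzero sum $\sum_ip_i(z)e^{\lambda_iz}$, with polynomials $p_i$, has at most $\sum_i(\deg p_i+1)-1$ zeros.
- **(Z3)** In the interior of its interval of convergence, the Laplace transform of a nonzero continuous function has no more zeros than the function has sign changes.

*Proof of Lemma 3.2.* Let $h$ be either function. We show that $h$ is a nonzero constant or that $h'$ has at most two zeros. By Rolle's theorem, $h$ then has at most three zeros in $[-\infty,\infty]$. When $q=3$, one of them is $+\infty$.

Let $h=f_\theta-f_{\theta'}$. Then $h'=A\psi(az+b)-A'\psi(a'z+b')$, where $A=a(d-c)$ and $A'=a'(d'-c')$. If $h'\equiv0$, the two curves have the same $(a,b,d-c)$, and $h=c-c'\ne0$. Otherwise, for the normal link, the zeros of $h'$ solve a nontrivial equation of degree at most two. For the logistic link, they are the zeros of
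$$
\sqrt A\cosh\frac{a'z+b'}2-\sqrt{A'}\cosh\frac{az+b}2.
$$
This exponential sum has at most two sign changes, so (Z1) applies.

Let $h=v^\top\nabla f_\theta$ and $t=az+b$. Then $h=\alpha+\beta\Psi(t)+(\gamma t+\eta)\psi(t)$, where the four coefficients are not all zero. We have
$$
\frac{dh}{dt}=\psi(t)\,[\beta+\gamma-(\gamma t+\eta)\tau(t)],
$$
with $\tau(t)=t$ for the normal link and $\tau(t)=\tanh(t/2)$ for the logistic link. If the bracket vanishes identically, then $h=\alpha\ne0$. Otherwise, in the normal case, it has at most two zeros.

In the logistic case, multiply the bracket by $\cosh(t/2)$. By (Z2) it has at most three zeros, and at most one if $\gamma=0$. If $\gamma\ne0$, it has the same sign at both infinities, so the number of zeros is even. ∎

*Proof of Lemma 3.3.* a) Both links are bounded and holomorphic on the region $|\operatorname{Im}t|<(1+|\operatorname{Re}t|)/2$. For the logistic link, $|1+e^{-t}|$ is bounded away from zero there. For the normal link, use
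$$
|\Phi(x+iy)-\Phi(x)|\le|y|e^{-(x^2-y^2)/2}.
$$
Fix $a_0>0$ and $b_0\in\mathbb R$. For $(a,b)$ in a small complex neighborhood of $(a_0,b_0)$, the point $az+b$ lies in this region for every real $z$. The claims follow from Cauchy's estimates and dominated convergence.

b) By analyticity, the expectation vanishes for all $a>0$ and all $b$. Put $b=-at$ and let $a\to\infty$. This gives $\int_{z>t}w\,d\mu=0$ for every $t$.

c) Suppose that $\|(a^\ell,b^\ell)\|\to\infty$ along a subsequence. Along a further subsequence, $c^\ell$ and $d^\ell$ converge, and $\Psi(a^\ell z+b^\ell)$ tends to $0$ or $1$ at all but one $z$. Then $f_{\theta^0}$ takes at most two values $\mu$-a.e., which is impossible.

So $\theta^\ell$ is bounded. Any limit point defines a curve equal to $f_{\theta^0}$ $\mu$-a.e. This curve is not constant, so the limit point lies in $\Theta$. By Lemma 3.2, it equals $\theta^0$. ∎

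## Appendix B. Proofs for Section 5

### B.1 Proof of Lemma 5.2

By symmetry it suffices to treat $\phi_1$. Write $g_j=f_{\phi_j(\theta_j)}$ and $\phi_1(a,b,c,d)=(a',b',c',d')$, with $d=d'=1$ if $q=3$.

**Step 1** (Transfer of identities). Fix $\theta_1$ and $\theta_2$. Let $W^f$ be a linear combination of products $u_1u_2$, where each $u_j$ is $1$, $f_{\theta_j}$, or a derivative of $f_{\theta_j}$ in $\theta_j$. Let $W^g$ be the same combination with $g_j$ in place of $f_{\theta_j}$.

Suppose that $W^f\equiv0$. Differentiating (4) gives $\mathbb EW^g=0$ and $\mathbb E[W^gg_3]=0$ for all $\theta_3\in U_3$. Since $\phi_3(U_3)$ is open, Lemma 3.3 b) gives $W^g=0$ $\mu$-a.e. The function $W^g$ is analytic in $z$, and $\mu$ has no atoms. Hence $W^g\equiv0$.

**Step 2** (Reduction to slope and intercept). The curves satisfy $(d-c)\partial_cf=d-f$. If $q=4$, they also satisfy $(d-c)\partial_df=f-c$. By Step 1, so does $g_1$. These equations say that $G=(g_1-c)/(d-c)$ does not depend on $c$ or $d$. We have
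$$
G(z)=\alpha+\beta\Psi(a'z+b'),\qquad\alpha=\frac{c'-c}{d-c},\quad\beta=\frac{d'-c'}{d-c}>0.
$$
By Lemma 3.2 with $q=4$, this representation is unique. So $\alpha,\beta,a',b'$ are functions of $(a,b)$ alone. Since $d\phi_1$ is invertible and block triangular, the Jacobian $J$ of $(a,b)\mapsto(a',b')$ is invertible.

For a nonzero direction $v$ in the $(a,b)$-plane, with $t'=a'z+b'$,
$$
\partial_vG=\partial_v\alpha+(\partial_v\beta)\Psi(t')+\beta\psi(t')L_v(z),\qquad L_v(z)=z\,\partial_va'+\partial_vb'\not\equiv0.\tag{5}
$$
In particular, $\partial_vG\not\equiv0$.

Relation (3) holds because $\partial_af=z\,\partial_bf$. By Step 1, $\partial_ag_1\,\partial_bg_2=\partial_bg_1\,\partial_ag_2$. Fix $\theta_2$, and note that $\partial_bg_2\not\equiv0$ by Lemma 3.2. It follows that $\partial_aG/\partial_bG=\partial_ag_2/\partial_bg_2$. Thus:

$(\ast)$ For fixed nonzero $v$ and $w$, the function $z\mapsto\partial_vG(z)/\partial_wG(z)$ does not depend on $(a,b)$.

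**Step 3** (The functions $\alpha$ and $\beta$ are constant). Suppose that $\partial_w\alpha\ne0$ on some open set. Choose $v\ne0$ with $\partial_v\alpha=0$ at one point of this set. As $z\to-\infty$, the ratio in $(\ast)$ tends to $\partial_v\alpha/\partial_w\alpha$. Hence $\partial_v\alpha=0$ on the whole set.

We now read off the decay of the ratio from (5). For the normal link, $\Psi(t')=o(\psi(t'))$ as $z\to-\infty$, so
$$
\log|\partial_vG/\partial_wG|\sim-a'^2z^2/2.
$$
For the logistic link, $\psi=\Psi(1-\Psi)$, so
$$
\partial_vG=\Psi(t')\,[\partial_v\beta+\beta L_v-\beta L_v\Psi(t')].
$$
The logarithm of the absolute ratio is then asymptotic to $a'z$ if $\partial_v\beta+\beta L_v\not\equiv0$, and to $2a'z$ otherwise.

In both cases, $(\ast)$ forces $a'$ to take at most two values on an open set. This contradicts the invertibility of $J$. So $\alpha$ is constant. Writing $G=(\alpha+\beta)-\beta\Psi(-t')$ and letting $z\to+\infty$, the same argument shows that $\alpha+\beta$ is constant.

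**Step 4** (The map is affine). Let $e_1,e_2$ be the coordinate directions. By (5) and $(\ast)$, the ratio $L_{e_1}/L_{e_2}$ does not depend on $(a,b)$. Two linearly independent affine functions are determined by their ratio up to a common factor. Hence $J=\lambda(a,b)J_0$ for a constant invertible matrix $J_0$.

The map $J_0^{-1}(a',b')^\top$ has Jacobian $\lambda I$. Its first coordinate therefore depends only on $a$, its second only on $b$, and their derivatives are equal. So $\lambda$ is constant, and $(a',b')$ is an invertible affine function of $(a,b)$. Extend it to the whole plane.

**Step 5** (The map is the identity). Fix $\theta_2$. From (4) with $S\subset\{1,2\}$,
$$
\mathbb E\Psi(aZ+b)=\alpha+\beta\,\mathbb E\Psi(a'Z+b'),\tag{6}
$$
$$
\operatorname{Cov}(\Psi(aZ+b),f_{\theta_2}(Z))=\beta\operatorname{Cov}(\Psi(a'Z+b'),g_2(Z)).\tag{7}
$$
By analyticity, these identities hold on the convex set $\Omega=\{a>0\}\cap\{a'>0\}$. By continuity, they hold on its closure.

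Each covariance in (7) is positive when its slope is positive, and zero when its slope is zero. If the half-planes $\{a>0\}$ and $\{a'>0\}$ were different, exactly one of $a,a'$ would vanish at some boundary point of $\Omega$. This contradicts (7). So the half-planes coincide, and
$$
a'=\rho a,\qquad b'=\kappa b+\nu a+b_0,\qquad\rho>0.
$$

At $a=0$, (6) reads $\Psi(b)=\alpha+\beta\Psi(\kappa b+b_0)$ for all $b$. Since $\beta>0$, this forces $\kappa>0$. Uniqueness of the representation gives $\alpha=0$, $\beta=1$, $\kappa=1$ and $b_0=0$.

Finally, put $b=-at$ in (6) and let $a\to\infty$. This shows that $\rho Z+\nu$ has the same law as $Z$. The increasing map $z\mapsto\rho z+\nu$ thus fixes every quantile of $\mu$, so it is the identity. Hence $(a',b',c',d')=(a,b,c,d)$. ∎

### B.2 Proof of Proposition 5.3

By Corollary 4.2 we may assume $N=4$. Let $\boldsymbol\theta'$ have the same distribution as $\boldsymbol\theta$. Put $p_j=1-f_{\theta_j}$, $p_j'=1-f_{\theta_j'}$ and $w(z)=e^{az}$, where $a$ is the common slope. Then $1/p_j=A_j+B_jw$ with $A_j,B_j>0$. Define $w_j$ by $1/p_j'=A_j+B_jw_j$. Each $w_j$ is a constant plus a positive multiple of $e^{a_j'z}$.

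Consider the polynomial
$$
Q(x_1,x_2)=x_2(1-A_1x_1)/B_1-x_1(1-A_2x_2)/B_2,
$$
which is affine in each variable. It satisfies $Q(p_1,p_2)=0$ and $Q(p_1',p_2')=p_1'p_2'(w_1-w_2)$. Equality of the distributions gives
$$
\mathbb E\Big[Q(p_1',p_2')\prod_{j\in S}f_{\theta_j'}\Big]=0\qquad\text{for all }S\subset\{3,4\}.
$$
By (Z1), $w_1-w_2$ has at most two zeros unless it vanishes identically. Lemma 4.1 therefore gives $w_1=w_2$. By symmetry, all $w_j$ equal one function $\tilde w$.

Suppose that $\tilde w\ne w$. By (Z1), $w-\tilde w$ has finitely many zeros and $r\le2$ sign changes. Let $t_1,\dots,t_r$ be the values of $w$ at the sign changes. Put $k_j=A_j/B_j$ and $T_s(t)=\prod_{j\le s}(t+k_j)^{-1}$. Equality of the distributions gives $\mathbb ET_s(w)=\mathbb ET_s(\tilde w)$ for $s\le3$.

Choose a nonzero linear combination $T$ of $T_1,\dots,T_{r+1}$ with $T'(t_l)=0$ for all $l$. It is the Laplace transform of an exponential polynomial $E(u)$, which has at most $r$ zeros by (Z2). So $-T'$ is the Laplace transform of $uE(u)$. By (Z3), $T'$ has at most $r$ zeros on $(-\min_jk_j,\infty)$, an interval containing the ranges of $w$ and $\tilde w$. Thus $T'$ changes sign exactly at the $t_l$.

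As in the proof of Lemma 4.3 a), $T(w)-T(\tilde w)$ has constant sign and finitely many zeros. Its expectation is zero, a contradiction. Hence $\tilde w=w$ and $\boldsymbol\theta'=\boldsymbol\theta$. ∎

## Appendix C. Proofs for Section 6

### C.1 Proof of Theorem 6.1

**Step 1** (Proof by contradiction with subsequences). Suppose that the theorem fails. Then there are $N_\ell\to\infty$, $\boldsymbol\theta^\ell\in K^{N_\ell}$ and $\boldsymbol\eta^\ell\in\Theta^{N_\ell}$ such that
$$
D_\ell:=D(\boldsymbol\theta^\ell,\boldsymbol\eta^\ell)>0,\qquad\Delta_\ell:=\Delta(\boldsymbol\theta^\ell,\boldsymbol\eta^\ell)=o(D_\ell).
$$
In particular, $\Delta_\ell\to0$. We pass to subsequences without further mention.

Let $\mathcal M$ be the set of nondecreasing functions from $\mathbb R$ to $[0,1]$. By Helly's theorem, it is compact in $L^1(\mu)$. Apply the pigeonhole principle to the pairs $(\theta_j^\ell,f_{\eta_j^\ell})\in K\times\mathcal M$. After relabeling the items, there are $\theta^0\in K$ and $g\in\mathcal M$ such that
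$$
\theta_j^\ell\to\theta^0,\qquad f_{\eta_j^\ell}\to g\ \text{ in }L^1(\mu),\qquad j=1,\dots,q+1.
$$

**Step 2** (The nearly exchangeable subtest). Since $\Delta_\ell\to0$, we have $\mathbb Ef_{\theta^0}^s=\mathbb Eg^s$ for $s\le q$. Apply Lemma 4.3 a) to $\theta^0$ and $\eta_j^\ell$. It gives $f_{\eta_j^\ell}\to f_{\theta^0}$ in $L^1(\mu)$, so $\eta_j^\ell\to\theta^0$ by Lemma 3.3 c).

By Lemma 4.3 b), the map $(M_S)_{|S|\le q}$ on $\tilde\Theta^{q+1}$ is bi-Lipschitz near $(\theta^0,\dots,\theta^0)$. Hence, for large $\ell$,
$$
\max_{j\le q+1}\|\theta_j^\ell-\eta_j^\ell\|\le C\Delta_\ell=o(D_\ell).\tag{8}
$$

**Step 3** (The remaining items). Let $j=j_\ell$ attain the maximum in $D_\ell$. By (8), $j>q+1$ for large $\ell$. Put $h_\ell=f_{\theta_j^\ell}-f_{\eta_j^\ell}$. For $S\subset[q-1]$, compare the moments $M_{S\cup\{j\}}$ of the two tests and use (8). This gives
$$
\Big|\mathbb E\Big[h_\ell\prod_{i\in S}f_{\theta_i^\ell}\Big]\Big|\le C\Delta_\ell.
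$$
By Lemmas 3.2 and 4.1,
$$
\mathbb E[|h_\ell|\,\omega_\ell]=o(D_\ell),\qquad\omega_\ell=\prod_{i\le r}|f_{\theta_i^\ell}-t_i^\ell|,\tag{9}
$$
for some $r\le q-1$ and $t_i^\ell\in[0,1]$. We may assume that $r$ is fixed, that $t_i^\ell\to t_i$, and that $\theta_{j_\ell}^\ell\to\theta^1\in K$. Then $\omega_\ell$ converges boundedly to $\omega=\prod_i|f_{\theta^0}-t_i|$, which is positive $\mu$-a.e.

Since $|h_\ell|\le1$, (9) gives $\mathbb E[|h_\ell|\omega]\to0$. Hence $h_\ell\to0$ in $L^1(\mu)$, and $\eta_{j_\ell}^\ell\to\theta^1$ by Lemma 3.3 c). For large $\ell$ we then have $D_\ell=\|\theta_{j_\ell}^\ell-\eta_{j_\ell}^\ell\|$. We may assume that $(\theta_{j_\ell}^\ell-\eta_{j_\ell}^\ell)/D_\ell$ tends to a unit vector $v$.

By Lemma 3.3 a), $h_\ell/D_\ell$ converges boundedly to $v^\top\nabla f_{\theta^1}$. Dividing (9) by $D_\ell$ yields $\mathbb E[|v^\top\nabla f_{\theta^1}|\,\omega]=0$. This contradicts Lemma 3.2. ∎

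### C.2 Proof of Lemma 6.3

Let $\varphi=\Phi'$, and define on $\mathbb R^{2n}$
$$
I_n=\int\prod_{j\le n}\Phi(a_jz+b_j)\,\varphi(z)\,dz,\qquad I_0=1.
$$
Each $M_S$ is a polynomial in the $c_j$, the $d_j$ and such integrals. So it suffices to show by induction that $I_n$ is definable. We use a reduction of Plackett's type [19].

Put $\sigma=(1+a_n^2)^{-1/2}$ and $\nu=-a_nb_n\sigma^2$. Completing the square gives
$$
\varphi(a_nz+b_n)\varphi(z)=\varphi(\sigma b_n)\,\varphi((z-\nu)/\sigma).
$$
Substitute $z=\nu+\sigma u$, and use Gaussian integration by parts for the derivative in $a_n$. We obtain
$$
\partial_{b_n}I_n=\sigma\varphi(\sigma b_n)\,I_{n-1},\qquad
\partial_{a_n}I_n=\sigma\varphi(\sigma b_n)\Big[\nu I_{n-1}+\sigma^2\sum_{j<n}a_j\,\partial_{b_j}I_{n-1}\Big],
$$
where $I_{n-1}$ and its derivatives are evaluated at $(\sigma a_j,\ b_j+\nu a_j)_{j<n}$.

The exponential function is definable, and so are derivatives of definable functions. By induction and symmetry, all first partial derivatives of $I_n$ are smooth and definable. By [24], $I_n$ is definable. ∎

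### C.3 Proof of Lemma 6.4

We prove the following claim by induction on $e$. For every definable family of subsets $X_\lambda\subset\Xi$ of dimension at most $e$, the null lists contained in a member of the family have length bounded independently of $\lambda$. The case $e=-1$, of empty sets, is trivial. The lemma is the case of the single set $\Xi$.

Apply analytic cell decomposition to $\{(\lambda,\xi):\xi\in X_\lambda\}$. Each $X_\lambda$ becomes a union of boundedly many connected analytic submanifolds, which again form definable families. Sublists of null lists are null. We may therefore assume that every nonempty $X_\lambda$ is a connected analytic submanifold.

Let $\xi_1,\dots,\xi_n$ be a null list in $X=X_\lambda$. By hypothesis, some $R_s$ does not vanish identically on $X^s$. Let $i$ be the largest integer for which there are distinct indices $j_1,\dots,j_i$ and points $\eta_1,\dots,\eta_{s-i}\in X$ with
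$$
R_s(\xi_{j_1},\dots,\xi_{j_i},\eta_1,\dots,\eta_{s-i})\ne0.
$$
The value $i=0$ is admissible, and $i<s$ because the list is null. Define
$$
h(\xi)=R_s(\xi_{j_1},\dots,\xi_{j_i},\xi,\eta_2,\dots,\eta_{s-i}).
$$
This function is analytic on $X$ and nonzero at $\eta_1$. So $X\cap\{h=0\}$ has dimension less than $e$. By maximality of $i$, this set contains $\xi_j$ for every $j\notin\{j_1,\dots,j_i\}$, and hence contains a null list of length at least $n-q$.

Consider all sets of dimension less than $e$ obtained by intersecting some $X_\lambda$ with the zero set of some $R_s$ with all arguments but one fixed. They form finitely many definable families, since dimension is definable in families. By the induction hypothesis, $n-q$ is bounded independently of $\lambda$ and of the list. ∎
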